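\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\gl}[1]{\mathsf{#1}}
\newcommand{\family}[1]{\medskip\noindent\emph{#1}\ }

\newcommand{\fr}[3]{\begin{scope}[shift={(#1,#2)}]
  \draw[fill=black!7] (3,2) rectangle (10,#3-2);
  \draw[fill=black!45] (1,0)--(3,0)--(3,2)--(2,2)--(2,#3)--(1,#3)--cycle;
  \draw[fill=cyan!50] (2,#3-2) rectangle (11,#3);
  \draw[fill=red!55] (2,2) rectangle (3,#3-2);
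  \draw[fill=orange!70] (10,2) rectangle (11,#3-2);
\end{scope}}
\newcommand{\cell}[3]{\draw[fill=#3] (#1,#2) rectangle ++(1,1);}

\title{Harmless races in tile assembly:\\ nondeterminism can save an uncomputable number of tile types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many tile types nondeterminism can save in the self-assembly of a finite shape.

A tile assembly system is \emph{directed} if it has a single terminal assembly. A system that is not directed may still build a well-defined shape, provided that all its terminal assemblies cover the same cells. Bryans, Chiniforooshan, Doty, Kari and Seki [SODA 2011] found finite shapes for which directed systems need about $3/2$ times as many tile types as general ones. They asked whether this gap can be superlinear, and how fast it can grow.

We show that at temperature 2 the gap is the busy beaver function, up to constant factors in its argument. It is reached by systems with only two terminal assemblies, which differ in one tile. The gap is superlinear at temperature 1 as well: we turn the controlled loop of Meunier and Regnault into a system of $t$ tile types with a unique shape, for which directed temperature 1 systems need $\Omega(t\log t)$ tile types.
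\end{abstract}

\section{Introduction}

Whoever programs a molecular process chooses which reactions are possible, but has little say in the order in which they happen. The usual remedy is to design the process so that the order has no effect at all. This is more than many applications require. If the goal is to manufacture an object, it does not matter which molecule ends up in which place, as long as the object is always the same. It is natural to ask what the stronger guarantee costs.

Winfree's \emph{abstract tile assembly model}~\cite{Winf98} makes the question precise. Square tiles attach to a growing crystal whenever the glues on their sides bind with a total strength of at least $\tau$, the \emph{temperature}. The size of a program is its number of tile types~\cite{RW00}. A system \emph{strictly self-assembles} a shape $S$ if all its terminal assemblies have shape $S$, and it is \emph{directed} if it has only one terminal assembly. Let $C_\tau(S)$ be the least number of tile types that strictly self-assemble $S$ at temperature $\tau$, and let $D_\tau(S)$ be the same minimum over directed systems. The cost of directedness is measured by
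\[
\gap_\tau(t)=\max\{D_\tau(S)\ :\ S \text{ is a finite shape and } C_\tau(S)\le t\}.
\]

Bryans, Chiniforooshan, Doty, Kari and Seki~\cite{BCDKS} were the first to separate the two notions. Working at temperature 2, they gave an infinite shape that only non-directed systems can build. They also proved that deciding $C_2(S)\le t$ is $\Sigma_2^{\mathsf P}$-complete, whereas deciding $D_2(S)\le t$ is $\mathsf{NP}$-complete~\cite{ACGHKMR}. For finite shapes, their construction gives a ratio close to $3/2$ between $D_2$ and $C_2$. They left open whether $\gap_2$ is superlinear and, more generally, how fast it grows~\cite[Sections 1 and 5]{BCDKS}. To our knowledge, no better bound has been published. Neighbouring questions are better understood. If shapes may be rescaled at will, directed temperature 2 systems are optimal up to a constant factor~\cite{SW07}. Universal simulation of directed systems requires non-directed ones~\cite{HPR16}. The seeded and two-handed models are separated by a busy beaver gap~\cite{Cannon13}.

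Our first result concerns the non-cooperative model, where $\tau=1$. There, the diameter of a finite assembly is at most linear in the number of tile types if mismatches are forbidden~\cite{MSS10} or if the system is directed~\cite{IR24}. Improving on~\cite{Meunier15}, Meunier and Regnault~\cite{MR19} reached width $\Omega(t\log t)$ with $t$ tile types by means of a \emph{controlled loop}. Their system reuses a few long paths again and again. Each round builds a floor and a ceiling that block the vertical paths of the next round, and the loop stops when there is no room left between the two. The price is that these vertical paths race against other branches for the cells they cross. One long path survives every race, but whole side branches appear in some terminal assemblies and not in others. So the system has no shape, and it gives no bound on $\gap_1$.

We first show that the races of the loop can be made harmless. A \emph{histogram} is a shape whose rows are intervals that all start in the same column. In particular, it has no holes.

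\begin{theorem}\label{thm:one}
For every large enough $t$, some temperature 1 system with at most $t$ tile types strictly self-assembles a histogram $S$ of width $\Omega(t\log t)$, height at most $t$ and area $\Omega(t^2\log t)$. Every finite shape $S'$ at least as wide as $S$ satisfies $D_1(S')=\Omega(t\log t)$. In particular, $\gap_1(t)=\Omega(t\log t)$.
\end{theorem}

The floors, the ceilings and the exponentially spaced exits are those of~\cite{MR19}. We add a private floor for each round, which removes one of the two kinds of races. We then arrange the exits along a self-similar word, so that the winner of a remaining race always offers the exits that the loser would have offered. The lower bound on $D_1$ follows from the theorem of Ivanov and Regnault~\cite{IR24}.

Our second construction has a single, similar race: a line of reused tiles runs towards a floor built earlier, and another branch competes for its last cell. With cooperation, the floor can be placed uncomputably far away, and this answers the question of~\cite{BCDKS}. Let $\BB(s)$ be the largest number of steps made by a halting two-symbol Turing machine with $s$ states, started on a blank tape~\cite{Rado62}.

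\begin{theorem}\label{thm:two}
There is a constant $C$ such that for all $t\ge C$,
\[
\BB(\lfloor t/C\rfloor)\ \le\ \gap_2(t)\ \le\ \BB(Ct).
\]
The lower bound is reached by a system with exactly two terminal assemblies, which differ in one tile, and it holds against directed systems of every temperature.
\end{theorem}

Thus $\gap_2$ eventually exceeds every computable function. A line that competes with a one-tile notch already appears in the infinite shape of~\cite{BCDKS}. There, a directed system cannot tell which notches will be hit, because that problem is undecidable. This argument needs infinitely many lines. We use one line, and we put the notches on a floor so long and thin that a small system has to grow it periodically. Such a floor cannot treat one notch differently from the others.

Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:two} in Section~\ref{sec:two}. We do not determine the exact growth of $\gap_1$.

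\section{Definitions and preliminaries}

\subsection{Abstract tile assembly model}

We follow~\cite{RW00,BCDKS}. A \emph{glue} is a label together with a nonnegative integer, its \emph{strength}. A \emph{tile type} is a unit square with a glue on each of its north, east, south and west sides. A side for which we name no glue has a glue of strength $0$. The points of $\Z^2$ are called \emph{cells}. An \emph{assembly} over a finite set $T$ of tile types is a partial function from cells to $T$ with a connected domain. Two adjacent tiles \emph{bind} with strength $g$ if their abutting sides carry the same glue, of strength $g$.

A \emph{tile assembly system} is a triple $\calT=(T,\sigma,\tau)$, where $\tau\ge1$ is an integer and the \emph{seed} $\sigma$ is a single tile, placed on any cell. A tile can \emph{attach} at an empty cell if the strengths with which it binds to its neighbours add up to at least $\tau$. A glue or a bond is \emph{strong} if its strength is at least $\tau$. An \emph{assembly sequence} starts from $\sigma$ and attaches tiles one at a time. Its result, or its limit if it is infinite, is a \emph{producible} assembly. A producible assembly is \emph{terminal} if no tile can attach to it. Every finite producible assembly extends to a terminal one, which may be infinite.

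\subsection{Shapes and tile complexity}

A \emph{shape} is a nonempty connected set of cells. Its \emph{width}, \emph{height} and \emph{area} are its numbers of columns, rows and cells. The following observation is used throughout.

\begin{observation}\label{obs:inside}
If $\calT$ strictly self-assembles a finite shape $S$, then no producible assembly has a tile outside $S$. If moreover $\calT$ is directed, then every producible assembly agrees with the terminal assembly on its domain.
\end{observation}

To \emph{hardcode} a path of cells is to create one tile type for each cell, and to join consecutive types by strong glues used nowhere else. Doing the same along a spanning tree shows that $D_\tau(S)\le|S|$ for every finite shape $S$.

We rely on two earlier results. The first is used only for the lower bound on $D_1$ in Theorem~\ref{thm:one}, and the second only for the upper bound in Theorem~\ref{thm:two}.

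\begin{theorem}[{Ivanov and Regnault~\cite[Theorem 1]{IR24}}]\label{thm:IR}
If a directed system $(T,\sigma,1)$ has a finite terminal assembly, then the $x$-coordinates of any two of its tiles differ by at most $7|\sigma|+58|T|+30$.
\end{theorem}

\begin{theorem}[\cite{Chaitin66,BP02}, see also~\cite{Aaronson20}]\label{thm:intro}
For every binary word of length $b\ge2$, there is a two-symbol Turing machine with $O(b/\log b)$ states that starts on a blank tape, writes this word in a fixed encoding, and halts.
\end{theorem}

\section{The non-cooperative tile assembly system}\label{sec:one}

The construction has two parameters: the number $k\ge1$ of rounds of the loop, and the length $n\ge4$ of the reused paths.

\subsection{Definition of the shape}

Let $z_j=3^{j+1}-2$ for $j\ge0$ and $h_j=3^j+2$ for $j\ge1$, so that
\[
h_j=z_{j-1}+4\qquad\text{and}\qquad z_j=2z_{j-1}+h_j .
\]
We define words whose letters are integers by
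\[
Z_0=0,\qquad Z_j=Z_{j-1}\ \,j\ \,\underbrace{0\cdots0}_{h_j-1}\ \,Z_{j-1}.
\]
These are the words of Zimin~\cite{Zimin}, padded with zeros. The length of $Z_j$ is $z_j$, and we write $Z_j[p]$ for its $p$-th letter, counting from $1$. The next fact follows by induction on $j$.

\begin{fact}\label{fact:word}
For all $0\le l\le j$, the word $Z_l$ is both a prefix and a suffix of $Z_j$. The largest letter of $Z_j$ is $j$, and each letter $m\ge1$ is followed in $Z_j$ by at least $h_m-1$ zeros.
\end{fact}

For $1\le j\le k$, the \emph{frame} $F_j$ and the shape $S_j$ are
\[
F_j=\bigl([1,2]\times[0,1]\bigr)\cup\bigl([1,n]\times[2,h_j-1]\bigr),
\qquad
S_j=F_j\ \cup\bigcup_{p\,:\,Z_{j-1}[p]\ge1}\bigl(S_{Z_{j-1}[p]}+(n,p+1)\bigr).
\]
The translated shapes in this union are the \emph{children} of $S_j$. Unfolding the definition writes $S_k$ as a union of translated frames, and we say that a translate of $F_j$ has \emph{level} $j$. See Figure~\ref{fig:loop}.

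\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.24cm,y=0.24cm]
\fr{0}{0}{29}\fr{10}{3}{5}\fr{10}{9}{11}\fr{10}{21}{5}\fr{20}{12}{5}
\foreach \x/\y in {0/2,0/20,0/26,10/5,10/11,10/17,10/23,20/14}
  \draw[fill=green!45] (\x+3,\y) rectangle (\x+10,\y+1);
\foreach \x/\y in {10.5/20.5,10.5/26.5,20.5/17.5} \fill (\x,\y) circle (0.3);
\draw[fill=white] (1,0) rectangle (2,1);
\end{tikzpicture}
\caption{A terminal assembly for $k=3$ and $n=10$, with the seed in white. It has five frames. In each of them, the red column is stopped by the dark grey hook and the orange column by the blue ceiling. A dot marks a cell where a green row races against the orange column coming from below. The light grey cells hold fillers.}
\label{fig:loop}
\end{figure}

\subsection{Definition of the tile assembly system}

All the glues named in this section have strength $1$. Each tile type, except that of the seed, has one \emph{input} glue, and its other glues are \emph{outputs}. Each glue is the input of exactly one type, and occurs as an output only on the opposite side.

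\family{The hooks and the seed.}
For each $1\le j\le k$, the hook of level $j$ hardcodes the path
\[
(1,0),\ (2,0),\ (2,1),\ (1,1),\ (1,2),\ \ldots,\ (1,h_j-1).
\]
Its first tile has input $\gl e_j$ on its west side, and its last tile has output $\gl b$ on its east side. The cell $(2,1)$ will serve as the floor. The seed is the first tile of the hook of level $k$, placed at $(1,0)$, with its input glue erased.

\family{The blue tile types.}
These $2n-2$ types hardcode the ceiling, a path that covers $n-1$ cells eastwards, steps south, and covers $n-1$ cells westwards. The first type has input $\gl b$ on its west side. The last one has output $\gl r_1$ on its south side.

\family{The red tile types.}
For $1\le i\le z_{k-1}$, the type $r_i$ has:
\begin{itemize}
\item input $\gl r_i$ on its north side;
\item output $\gl r_{i+1}$ on its south side, if $i<z_{k-1}$;
\item output $\gl g$ on its east side, if $i\in\{z_0,z_1,\ldots,z_{k-1}\}$.
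\end{itemize}

\family{The green tile types.}
These $n-3$ types hardcode a row from west to east. The first type has input $\gl g$ on its west side. The last one has output $\gl o_1$ on its east side.

\family{The orange tile types.}
For $1\le i\le z_{k-1}$, the type $o_i$ has:
\begin{itemize}
\item input $\gl o_i$, on its west side if $i=1$ and on its south side otherwise;
\item output $\gl o_{i+1}$ on its north side, if $i<z_{k-1}$;
\item output $\gl e_m$ on its east side, if $Z_{k-1}[i]=m\ge1$;
\item output $\gl f$ on its west side, if $i\ge2$.
\end{itemize}

\family{The filler.}
This type has input $\gl f$ on its east side and output $\gl f$ on its west side.

\medskip
We call the resulting temperature 1 system $\calT_{k,n}$.

\subsection{Basic properties}

\begin{lemma}\label{lem:shape}
For $1\le j\le k$, the shape $S_j$ is a histogram with rows $0,\ldots,h_j-1$, width $jn$ and area at least $jn3^{j-1}$. Its frames are pairwise disjoint.
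\end{lemma}

\begin{proof}
We proceed by induction on $j$. If $Z_{j-1}[p]=m\ge1$, the corresponding child starts in column $n+1$ and occupies rows $p+1$ to $p+h_m$. By Fact~\ref{fact:word}, these ranges of rows are pairwise disjoint and lie in $[2,z_{j-1}+1]=[2,h_j-3]$. Hence the frames are disjoint and each row of $S_j$ is an interval starting in column $1$. For $j\ge2$ the widest child is a copy of $S_{j-1}$, so the width is $jn$.

Let $b_j$ be the sum of $|S_m|$ over all occurrences of letters $m\ge1$ in $Z_j$. Then $b_0=0$, $|S_j|=|F_j|+b_{j-1}$ and $b_j=2b_{j-1}+|S_j|=3b_{j-1}+|F_j|$. Since $|F_j|\ge n3^j$, we get $b_j\ge jn3^j$, and so $|S_j|\ge n3^j+(j-1)n3^{j-1}\ge jn3^{j-1}$.
\end{proof}

\begin{observation}\label{obs:input}
In any assembly sequence of $\calT_{k,n}$, every tile other than the seed attaches through its input glue.
\end{observation}

\begin{proof}
An output of the new tile could only match the input of a neighbour. By induction, that neighbour attached through its input, so the cell facing this input is not empty.
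\end{proof}

The \emph{parent} of a tile is the neighbour facing its input, and \emph{ancestors} and \emph{descendants} are defined accordingly. A tile is placed after all its ancestors, so it cannot lie on the cell of one of them. This is the only form of blocking that we rely on.

\subsection{Analysis of the tile assembly system}

We first list the tiles that may appear on each cell.

\begin{definition}\label{def:adm}
Consider a frame of level $j$, in its own coordinates. The \emph{admissible} types on its cells are the following:
\begin{itemize}
\item on the path of the hook of level $j$, the corresponding hook type;
\item on $[2,n]\times[h_j-2,h_j-1]$, the corresponding blue type;
\item on $(2,h_j-2-i)$, for $1\le i\le z_{j-1}$, the type $r_i$;
\item on $(x,y)\in[3,n-1]\times[2,h_j-3]$, the $(x-2)$-th green type, and also the filler if $y\ge3$;
\item on $(n,p+1)$, for $1\le p\le z_{j-1}$, the types $o_i$ such that $i\le p$ and $Z_{k-1}[i]=Z_{j-1}[p]$.
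\end{itemize}
\end{definition}

These five sets of cells partition the frame. By Lemma~\ref{lem:shape}, each cell of $S_k$ therefore falls under exactly one case.

\begin{lemma}\label{lem:sound}
Every tile of a producible assembly of $\calT_{k,n}$ lies in $S_k$ and is admissible on its cell.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $j$. If the first tile of the hook of level $j$ lies on the cell $(1,0)$ of one of the copies of $S_j$ in $S_k$, then all its descendants lie in that copy and are admissible. The lemma is the case $j=k$.

Hook tiles and blue tiles have a single output. So the first descendants are the rest of the hook and the ceiling, on their intended cells. Every further descendant has the whole hook and the whole ceiling among its ancestors.

Next comes the red column, in which $r_i$ lies on $(2,h_j-2-i)$. For $i=z_{j-1}+1$ this would be the cell $(2,1)$, which holds an ancestor. Hence $i\le z_{j-1}$. A green row therefore starts from a tile $r_{z_l}$ with $l\le j-1$. It lies in row $z_{j-1}-z_l+2$, between columns $3$ and $n-1$.

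Fix such an $l$. The orange tile $o_i$ that descends from this row lies on $(n,p+1)$, where
\[
p=z_{j-1}-z_l+i .
\]
For $i=z_l+1$ this would be the cell $(n,h_j-2)$, which holds a blue ancestor. Hence $i\le z_l$, and $i\le p\le z_{j-1}$. Since $Z_l$ is a prefix of $Z_{k-1}$ and a suffix of $Z_{j-1}$,
\[
Z_{k-1}[i]=Z_l[i]=Z_{j-1}[p].
\]
So this orange tile is admissible, whichever green row it comes from.

It remains to follow the side outputs of this tile. If $i\ge2$, fillers may grow westwards in row $p+1\ge3$. The cell $(2,p+1)$ holds their ancestor $r_{z_l-i+1}$, so they stay in columns $3$ to $n-1$. If $Z_{k-1}[i]=m\ge1$, the first tile of the hook of level $m$ may attach on $(n+1,p+1)$. As $Z_{j-1}[p]=m$, this is the cell $(1,0)$ of a child $S_m+(n,p+1)$ with $m<j$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:complete}
Every terminal assembly of $\calT_{k,n}$ covers $S_k$.
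\end{lemma}

\begin{proof}
Let $\alpha$ be terminal. Every output glue is the input of some type, so no output of $\alpha$ faces an empty cell. All tiles of $\alpha$ are admissible by Lemma~\ref{lem:sound}. We show by induction on $j$ that if the cell $(1,0)$ of a copy of $S_j$ is occupied, then the whole copy is occupied.

Each cell of the hook, of the ceiling and of the red column has a single admissible type, with an output facing the next cell. So all these cells are occupied. The tile $r_{z_{j-1}}$ on $(2,2)$ has output $\gl g$, and the filler is not admissible in row $2$. So green tiles fill this row up to column $n-1$, and $(n,2)$ is occupied. For $p<z_{j-1}$, every type admissible on $(n,p+1)$ is some $o_i$ with $i<z_{k-1}$, which has a north output. So the orange column is full.

Suppose that a row of $[3,n-1]\times[2,h_j-3]$ has an empty cell, and take the easternmost one. Its east neighbour is neither green nor $o_1$, since such a tile has its parent on the west. So this neighbour is a filler or some $o_i$ with $i\ge2$, and its output $\gl f$ faces an empty cell, a contradiction. The frame is therefore full.

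Finally, if $Z_{j-1}[p]=m\ge1$, every type admissible on $(n,p+1)$ has the east output $\gl e_m$. So the cell $(1,0)$ of each child is occupied, and the induction hypothesis applies.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $\calT_{k,n}$ strictly self-assembles $S_k$. Its number of tile types is
\[
\sum_{j=1}^{k}(3^j+4)+(2n-2)+(3^k-2)+(n-3)+(3^k-2)+1\ \le\ 3n+4\cdot3^k .
\]
Take $n=\lfloor t/6\rfloor$ and $k=\lfloor\log_3(t/8)\rfloor$, so that this number is at most $t$ and $3^k>t/24$. By Lemma~\ref{lem:shape}, $S_k$ is a histogram of width $kn=\Omega(t\log t)$, height $3^k+2\le t$ and area at least $kn3^{k-1}=\Omega(t^2\log t)$. By Theorem~\ref{thm:IR}, a directed temperature 1 system whose terminal assembly is finite and has width at least $kn$ has at least $(kn-38)/58$ tile types.
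\end{proof}

\section{The cooperative tile assembly system}\label{sec:two}

In this section the temperature of our system is $2$. Strong glues have strength $2$ and \emph{weak} glues have strength $1$. We build one floor and one line that runs into it, and we use a Turing machine to make both very long.

\subsection{Covering a long distance}

The following lemma is the usual zig-zag simulation of a Turing machine (see~\cite{RW00,CFS11}). We give the details because we need to know where it starts and ends.

\begin{lemma}\label{lem:block}
For every $s\ge1$ there are integers $X,Y\ge10\,\BB(s)$ and a set of $O(s)$ tile types, called a \emph{block}, with two distinguished types, the \emph{entry} and the \emph{exit}, that satisfy the following. Start from the entry on $(0,0)$, at temperature 2. Then:
\begin{itemize}
\item at each step exactly one attachment is possible, until the exit attaches on $(X,Y)$ and growth stops;
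\item all tiles lie in $[0,X]\times[0,Y]$, and the entry and the exit each occur once;
\item the west and south sides of the entry, and the north and east sides of the exit, have strength $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an $s$-state machine that halts after $\BB(s)$ steps. Fold its tape in two, and pad each step with idle moves to the right and back. This gives a machine $M$ with $O(s)$ states and an alphabet of constant size. It moves left or right at each step, never moves left of its initial cell, and halts after at least $20\,\BB(s)$ steps.

Each row of tiles represents a configuration of $M$. Even rows grow eastwards and odd rows grow westwards. The north glue of a tile records its tape symbol, the state of $M$ if the head is there, whether the tile is at the west or east end of its row, and the direction of the next row. This glue is strong on the tile placed last in its row, and weak on the others. Row $0$ hardcodes two tiles that represent the initial configuration, and the first of them is the entry.

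In each later row, the first tile attaches by the strong glue below it. Each of the following tiles above the previous row attaches by two weak glues: the one below it, and a horizontal glue from its predecessor. The horizontal glue carries one of the messages ``nothing'', ``the head arrives in state $q$'' and ``halt''. A row executes the next step of $M$ if this step moves the head in the direction of the row, and otherwise it copies the configuration. An eastward row that finds the head in a halting state sends ``halt'' to its east end.

In an eastward row, the tile above the old east end passes its message through a strong glue to one extra tile, which represents a new blank cell and ends the row. The extra tile that receives ``halt'' is the exit, and it has no north glue. Sides for which no glue has been described have strength $0$.

We create one tile type for each possible combination of inputs. At most one input of a tile mentions a state, so there are $O(s)$ types. At any time before the exit attaches, the next cell in the zig-zag order is the only empty cell that faces glues of total strength $2$, and these glues determine its type. Rows $2i$ and $2i+1$ cover columns $0$ to $i+1$. So the exit lies on a cell $(X,Y)$ with $X=Y/2+1$, and all tiles lie in $[0,X]\times[0,Y]$. Each row after the first executes at most one step, whence $Y\ge20\,\BB(s)$ and $X\ge10\,\BB(s)$.
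\end{proof}

\subsection{Definition of the tile assembly system}

Fix $s$, and let $X$ and $Y$ be given by Lemma~\ref{lem:block}. Let $a$ be the even number among $X+4$ and $X+5$. The system $\mathcal U_s$ is shown in Figure~\ref{fig:comb}.

\family{The blocks.}
We use three copies of the block, with disjoint sets of glues. Block $A$ is reflected, so that it grows southwards, while $B$ and $B'$ are not. They will be placed as follows.
\[
\begin{array}{c|c|c}
 & \text{entry} & \text{exit}\\\hline
A & (-a,\,-2) & (-a+X,\,-2-Y)\\
B & (a-X,\,-2-Y) & (a,\,-2)\\
B' & (-a+1,\,3) & (-a+1+X,\,Y+3)
\end{array}
\]

\family{The seed and the wires.}
The seed lies on $(-a,1)$ and has a weak glue $\gl w'$ on its east side. We hardcode five straight paths of bounded length, adding strong glues to the free sides of entries and exits where needed:
\begin{itemize}
\item from the seed, through $(-a,0)$, to the entry of $A$;
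\item from the exit of $A$ to the entry of $B$;
\item from the exit of $B$ to $(a,0)$, where the last tile has a strong glue $\gl u$ on its west side;
\item from $(-a+1,1)$ to the entry of $B'$, where the first tile is the \emph{detector} described below;
\item from the exit of $B'$ to $(0,Y+3)$, where the last tile has a strong glue $\gl l$ on its south side.
\end{itemize}

\family{The floor and the teeth.}
The \emph{odd floor type} has strong glues $\gl u$ on the east and $\gl v$ on the west, and a weak glue $\gl w$ on the north. The \emph{even floor type} has strong glues $\gl v$ on the east, $\gl u$ on the west and $\gl d$ on the north. The \emph{tooth type} has the glue $\gl d$ on the south and no other glue.

\family{The detector.}
Besides the strong north glue of its wire, this type has the weak glues $\gl w$ on the south and $\gl w'$ on the west.

\family{The line.}
This type has the glue $\gl l$ on both its north and south sides.

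\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.28cm,y=0.28cm]
\draw[dashed,fill=black!7] (-12,-9) rectangle (-3,-1);
\draw[dashed,fill=black!7] (4,-9) rectangle (13,-1);
\draw[dashed,fill=black!7] (-11,3) rectangle (-2,11);
\draw[->,thick] (-11.5,-1.5)--(-3.5,-8.5) node[midway,above right]{$A$};
\draw[->,thick] (4.5,-8.5)--(12.5,-1.5) node[midway,above left]{$B$};
\draw[->,thick] (-10.5,3.5)--(-2.5,10.5) node[midway,above left]{$B'$};
\foreach \x in {-3,...,3} {\cell{\x}{-9}{black!45}}
\foreach \x in {-2,-1,0} {\cell{\x}{10}{black!45}}
\foreach \x/\y in {-12/0,-12/-1,12/-1,12/0,-11/2} {\cell{\x}{\y}{black!45}}
\cell{-12}{1}{white}\cell{-11}{1}{cyan!50}
\foreach \x in {-11,...,11} {\cell{\x}{0}{green!45}}
\foreach \x in {-10,-8,...,10} {\cell{\x}{1}{orange!70}}
\foreach \y in {2,...,9} {\cell{0}{\y}{red!55}}
\fill (0.5,1.5) circle (0.27);
\end{tikzpicture}
\caption{The layout of $\mathcal U_s$, not to scale. The seed is white, the wires are dark grey and the detector is blue. The green floor grows westwards and carries the orange teeth. The red line grows southwards. The dot marks the cell $(0,1)$, which receives either a tooth or a line tile.}
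\label{fig:comb}
\end{figure}

\subsection{Analysis of the tile assembly system}

\begin{lemma}\label{lem:two}
The system $\mathcal U_s$ has $O(s)$ tile types and exactly two terminal assemblies. They have the same finite domain $U_s$ and differ only on the cell $(0,1)$.
\end{lemma}

\begin{proof}
There are three blocks and a bounded number of other types. The rectangles of the blocks are disjoint from each other and from all other parts. A block shares no glue with other types, except for the wire glues on its entry and exit. So each block grows as in Lemma~\ref{lem:block} once its entry is placed.

Outside the blocks, each exposed strong glue admits exactly one type. No tile attaches backwards, because the sides through which a tile attaches are covered from then on. The only weak glues are $\gl w$ and $\gl w'$. So the only cooperative attachment is that of the detector, on the cell east of the seed, once the cell $(-a+1,0)$ holds an odd floor tile.

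Growth is therefore sequential from the seed through $(-a,0)$, $A$ and $B$, up to $(a,0)$. The floor then grows westwards in row $0$, with odd tiles in odd columns and even tiles in even columns. It stops on $(-a+1,0)$, since $(-a,0)$ is already occupied. Teeth may attach above the even floor tiles at any time.

The detector attaches only after the whole floor is present. It is followed by $B'$ and by the wire to $(0,Y+3)$. The line then grows southwards in column $0$ and fills it down to $(0,2)$. It also takes $(0,1)$ if no tooth is there yet, and it cannot go further because $(0,0)$ is occupied. Both outcomes on $(0,1)$ are possible, and neither allows any other attachment.
\end{proof}

\subsection{Directed systems cannot avoid the race}

We now show that a small directed system cannot build $U_s$, whatever its temperature, the position of its seed and its order of growth. Only the floor, the teeth and the line matter.

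\begin{definition}
For $L\ge1$, let
\[
K_L=\{(x,0):|x|\le L\}\ \cup\ \{(x,1):|x|\le L,\ x\text{ even}\}\ \cup\ \{(0,y):1\le y\le L\}.
\]
A shape $S$ \emph{has a comb of size $L$} if $K_L\subseteq S$ and no cell of $S\setminus K_L$ is adjacent to $K_L$, except possibly $(L+1,0)$, $(-L-1,0)$ and $(0,L+1)$.
\end{definition}

The cells $(x,1)$ of $K_L$ with $x\ne0$ are its \emph{teeth}. Each of them has exactly one neighbour in $S$. The three \emph{arms} are the half-lines that leave the origin eastwards, westwards and northwards. Once an arm is chosen, we write $c_x$ for its cell at distance $x$ from the origin, and $c_{-1}$ for the next cell beyond the origin. A straight run of strong bonds can be pumped in the usual way.

\begin{fact}\label{fact:pump}
Suppose that a producible assembly has tiles on consecutive cells $q_0,\ldots,q_p$ of a row or column, that consecutive ones are strongly bound, and that the tiles on $q_0$ and $q_p$ have the same type. Then the cells that follow $q_p$ can be filled one after the other, for as long as they are empty, by repeating these types with period $p$. Each new tile is strongly bound to the previous one.
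\end{fact}

\begin{lemma}\label{lem:comb}
If a finite shape $S$ has a comb of size $L$, then $D_\tau(S)\ge(L-4)/3$ for every $\tau\ge1$.
\end{lemma}

\begin{proof}
Suppose that a directed system with $t$ tile types strictly self-assembles $S$, and that $L\ge3t+5$. Let $m=2t+4$. Let $\alpha$ be the terminal assembly, and fix an assembly sequence that ends in $\alpha$. The words ``before'' and ``after'' refer to this sequence.

\family{The seed is not in $K_m$.}
Suppose that it is. Consider the first time that the cell $c_L$ of some arm is filled. Up to that time all tiles lie in $K_L$, whose adjacency graph is a tree. So each tile had a single neighbour when it attached, and is strongly bound to it. On that arm, the cells $c_{m+1},\ldots,c_L$ were filled in this order. There are at least $t+1$ of them, so two have the same type. When the later of the two has just been filled, the rest of the arm is empty. By Fact~\ref{fact:pump}, growth can continue along the arm forever, which contradicts Observation~\ref{obs:inside}.

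\family{An arm that grows inwards can be pumped.}
Suppose that on some arm, $c_r$ is filled before $c_{r-1}$, where $r\in\{1,3\}$. If $r\le x\le m$ and $c_x$ is filled before $c_{x-1}$, then its only occupied neighbour at that time is $c_{x+1}$. Indeed, a tooth of $K_m$ is not the seed, so it cannot be filled before the cell below it. Hence $c_{x+1}$ is filled before $c_x$, and the two tiles are strongly bound. By induction, the cells $c_m,\ldots,c_r,c_{r-1}$ are filled in this order, with strong bonds from $c_m$ to $c_r$.

There are $t+1$ even numbers between $4$ and $m$. So $\alpha(c_i)=\alpha(c_{i+p})$ for some even $i$ and $p$ with $4\le i<i+p\le m$. Let $\beta$ be the assembly obtained just after $c_i$ is filled. Then:
\begin{quote}
$(\ast)$ in $\beta$, Fact~\ref{fact:pump} applies to the run $c_{i+p},\ldots,c_i$, and the cells $c_{i-1},\ldots,c_{r-1}$ are empty.
\end{quote}

\family{The origin is filled before $(0,1)$.}
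Otherwise $(\ast)$ holds for the north arm with $r=1$. The cell $c_{-1}=(0,-1)$ is not in $S$, so it is also empty in $\beta$. Pumping places a tile there, which contradicts Observation~\ref{obs:inside}.

\family{The tile on $(0,1)$ is an ordinary tooth.}
By the previous step, $(1,0)$ or $(-1,0)$ is filled before the origin. So $(\ast)$ holds with $r=1$ for a horizontal arm, and we can pump as far as the origin. By directedness, $\alpha(c_0)=\alpha(c_x)$, where $x$ is the multiple of $p$ in $[i,i+p-1]$. This $x$ is even and nonzero, so there is a tooth above $c_x$. Let $\theta$ be its type in $\alpha$. As this tooth has a single neighbour in $S$, the type $\theta$ binds strongly to the north side of $\alpha(c_0)$.

Just after the origin is filled, $(0,1)$ is empty, so $\theta$ can attach there. By directedness, $\alpha(0,1)=\theta$. Moreover, no tile type binds strongly to the north side of $\theta$, since it could otherwise attach to $\alpha$ above the tooth of $c_x$, outside $S$. In particular:
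\begin{quote}
$(\ast\ast)$ the tiles $\alpha(0,1)$ and $\alpha(0,2)$ are not strongly bound.
\end{quote}

\family{The line can take $(0,1)$ first.}
The only neighbours of $(0,2)$ in $S$ are $(0,1)$ and $(0,3)$. By $(\ast\ast)$, the cell $(0,3)$ is filled before $(0,2)$. So $(\ast)$ holds for the north arm with $r=3$, and gives an assembly $\beta$ in which $c_{i-1},\ldots,c_2$ are empty.

If $(0,1)$ is occupied in $\beta$, remove its tile. No other attachment has used this tile, because the origin was filled earlier and $(0,2)$ is still empty. So the resulting assembly is producible. Pumping now fills the arm down to $(0,1)$, with a strong bond between the tiles on $(0,2)$ and $(0,1)$. By directedness these tiles are those of $\alpha$, which contradicts $(\ast\ast)$.

\medskip
Hence $L\le3t+4$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
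We begin with the lower bound. Let $L=\min(X,Y)\ge10\,\BB(s)$. The shape $U_s$ contains $K_L$. Blocks $A$ and $B$ lie in rows $y\le-2$, and block $B'$ lies in the region $x\le-3$, $y\ge3$. The seed, the detector and the wires lie in columns $|x|\ge a-1\ge L+3$, in row $-2-Y$, or in row $Y+3$. None of these parts touches $K_L$, so $U_s$ has a comb of size $L$. By Lemma~\ref{lem:comb}, for every $\tau\ge1$,
\[
D_\tau(U_s)\ \ge\ \frac{10\,\BB(s)-4}{3}\ \ge\ \BB(s).
\]
By Lemma~\ref{lem:two}, the system $\mathcal U_s$ strictly self-assembles $U_s$ with at most $Cs$ tile types for some constant $C$, and its two terminal assemblies differ in one tile. It suffices to take $s=\lfloor t/C\rfloor$.

For the upper bound, let a temperature 2 system with at most $t$ tile types strictly self-assemble a finite shape $S$. It has at most $4t$ glues, and strengths above $2$ may be lowered to $2$. So it can be described with $O(t\log t)$ bits. By Theorem~\ref{thm:intro}, a machine with $O(t)$ states writes this description on its tape. With a constant number of extra states, it then simulates an assembly sequence until no tile can attach. By Observation~\ref{obs:inside} the machine halts, and it makes at least $|S|$ steps. After enlarging $C$ if necessary, we get $D_2(S)\le|S|\le\BB(Ct)$.
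\end{proof}

\section{Conclusion, perspectives and open questions}

At temperature 2, requiring a unique assembly instead of a unique shape is as expensive as it could be. Up to a constant factor in the number of tile types, the cost matches the size of the largest finite shapes that can be built at all, and one race for one cell is enough to cause it. At temperature 1, the controlled loop shows that the linear bound of~\cite{IR24} does not extend from unique assemblies to unique shapes.

Several questions remain. First, we have no upper bound on $\gap_1$ that is anywhere near $t\log t$, and we do not claim that Theorem~\ref{thm:one} is tight. Second, the shapes $U_s$ have holes and parts of width one, and our proof uses both. Is the gap at temperature 2 still uncomputable for shapes without holes? Finally, the histogram $S_k$ fills a constant fraction of its bounding box, but its rows have very different lengths. We do not know whether a non-directed temperature 1 system can strictly self-assemble an $N\times N$ square with $o(N)$ tile types.

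\begin{thebibliography}{99}
\small

\bibitem{Aaronson20}
S.~Aaronson. The busy beaver frontier. \emph{SIGACT News}, 51(3):32--54, 2020.

\bibitem{ACGHKMR}
L.~Adleman, Q.~Cheng, A.~Goel, M.-D.~Huang, D.~Kempe, P.~Moisset de Espan\'es, and P.~W.~K. Rothemund. Combinatorial optimization problems in self-assembly. In \emph{STOC}, pages 23--32, 2002.

\bibitem{BP02}
A.~M. Ben-Amram and H.~Petersen. Improved bounds for functions related to busy beavers. \emph{Theory of Computing Systems}, 35(1):1--11, 2002.

\bibitem{BCDKS}
N.~Bryans, E.~Chiniforooshan, D.~Doty, L.~Kari, and S.~Seki. The power of nondeterminism in self-assembly. \emph{Theory of Computing}, 9(1):1--29, 2013. Preliminary version in SODA 2011. Section numbers refer to arXiv:1006.2897.

\bibitem{Cannon13}
S.~Cannon, E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, M.~J. Patitz, R.~T. Schweller, S.~M. Summers, and A.~Winslow. Two hands are better than one (up to constant factors): self-assembly in the 2HAM vs.\ aTAM. In \emph{STACS}, 2013.

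\bibitem{Chaitin66}
G.~J. Chaitin. On the length of programs for computing finite binary sequences. \emph{Journal of the ACM}, 13(4):547--569, 1966.

\bibitem{CFS11}
M.~Cook, Y.~Fu, and R.~T. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{SODA}, 2011. arXiv:0912.0027.

\bibitem{HPR16}
J.~Hendricks, M.~J. Patitz, and T.~A. Rogers. Universal simulation of directed systems in the abstract tile assembly model requires undirectedness. In \emph{FOCS}, 2016. arXiv:1608.03036.

\bibitem{IR24}
S.~Ivanov and D.~Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. arXiv:2405.18630, 2024.

\bibitem{MSS10}
J.~Ma\v{n}uch, L.~Stacho, and C.~Stoll. Two lower bounds for self-assemblies at temperature 1. \emph{Journal of Computational Biology}, 17(6):841--852, 2010.

\bibitem{Meunier15}
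P.-\'E. Meunier. Non-cooperative algorithms in self-assembly. In \emph{UCNC}, 2015. arXiv:1406.6889.

\bibitem{MR19}
P.-\'E. Meunier and D.~Regnault. Non-cooperatively assembling large structures: a 2D pumping lemma cannot be as powerful as its 1D counterpart. arXiv preprint, February 2019.

\bibitem{Rado62}
T.~Rad\'o. On non-computable functions. \emph{Bell System Technical Journal}, 41(3):877--884, 1962.

\bibitem{RW00}
P.~W.~K. Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. In \emph{STOC}, pages 459--468, 2000.

\bibitem{SW07}
D.~Soloveichik and E.~Winfree. Complexity of self-assembled shapes. \emph{SIAM Journal on Computing}, 36(6):1544--1569, 2007.

\bibitem{Winf98}
E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\bibitem{Zimin}
A.~I. Zimin. Blocking sets of terms. \emph{Mathematics of the USSR-Sbornik}, 47(2):353--364, 1984.

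\end{thebibliography}

\end{document}
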